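\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\trip}{\mathcal{W}(p)}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}
\title[The triplet vertex algebra]{An elementary approach to the triplet
vertex algebra $\trip$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Adamovi\'c and Milas that the
triplet vertex algebra $\trip$, $p\geq 2$, is $C_2$-cofinite, is not
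rational, and has exactly $2p$ irreducible modules. The proof starts from
the definition of $\trip$ as the kernel of a screening operator. It uses no
structure theory of Verma or Fock modules, no fusion rules and no
hypergeometric identities. With one more paragraph it also determines Zhu's
algebra $A(\trip)$ for every $p$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Zhu's $C_2$-condition \cite{Zhu} forces a vertex operator algebra to have
finitely many irreducible modules, but it does not force its modules to be
completely reducible. The standard examples of this phenomenon are Kausch's
triplet algebras $\trip$, $p\geq 2$ \cite{Ka}, which are also basic models of
logarithmic conformal field theory. Each of them is the kernel of a screening
operator on a rank one lattice vertex algebra $V_L$ \cite{FHST}. Such a
definition supplies neither generators nor relations, and most of the work in
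the subject goes into finding them.

Abe \cite{Abe} treated $p=2$ by means of symplectic fermions, and Carqueville
and Flohr \cite{CF} studied the $C_2$-condition for general $p$. The
fundamental result is due to Adamovi\'c and Milas \cite{AM1}.

\medskip
\noindent{\bf Theorem A.} {\em Let $p\geq 2$. Then
\begin{itemize}
\item[(i)] $\trip$ is $C_2$-cofinite;
\item[(ii)] up to isomorphism, $\trip$ has exactly $2p$ irreducible modules;
\item[(iii)] $\trip$ is not rational.
\end{itemize}}
\medskip

Our purpose is to give a simpler proof. The three parts appear below as
Theorem \ref{c2}, Theorem \ref{irr} and Proposition \ref{nonsplit}, and the
irreducible modules are constructed explicitly.

The proof in \cite{AM1} rests on the Feigin--Fuchs description of Fock modules
\cite{FF}, on Virasoro fusion rules, on the theory of the singlet algebra
\cite{A}, and on a binomial summation. Later treatments keep much of this
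foundation. The papers \cite{AM2} and \cite{NT} build on \cite{AM1}. McRae and
Yang \cite{McY} recover the representation theory of $\trip$ from Virasoro
tensor categories, taking $C_2$-cofiniteness from \cite{AM1}. The work of
Tsuchiya and Wood \cite{TW} and of Nakano \cite{N} on the algebras
$\mathcal W_{p_+,p_-}$ uses \cite{FF} together with Selberg integrals.

We replace these tools by two observations. First, if $v$ is a Virasoro
singular vector in a Fock module, then so is the leading coefficient of
$Y(e^{-\alpha/2},z)v$, and its level is smaller unless $v$ has level zero.
Induction then finds all singular vectors and shows that those in $\trip$ pair
nondegenerately. By linear algebra they generate $\trip$ over the Virasoro
algebra. Second, only two relations in Zhu's algebra need any computation. One
is determined by parity. The other is given by a polynomial of degree at most
$p$ with $p$ evident roots, so we need only check that it is not zero.

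The same two relations give the structure of Zhu's algebra.

\medskip
\noindent{\bf Theorem B.} {\em For every $p\geq 2$,
$$A(\trip)\cong M_2(\C)^{\oplus p}\oplus
\bigl(\C[\epsilon]/(\epsilon^2)\bigr)^{\oplus(p-1)}\oplus\C .$$
In particular $\dim A(\trip)=6p-1$.}
\medskip

This contains Theorems B and C of \cite{AM1}. It was proved there for prime
$p$, by modular invariance of pseudotraces, and in \cite{AM2} for all $p$; see
also \cite{NT}.

Apart from standard vertex operator calculus \cite{DL,FHL,LL}, we use two
general results: Zhu's theory \cite{Zhu} and Li's existence theorem for
invariant bilinear forms \cite{Li}. Both are stated where they are needed. No
result on the triplet algebra, the singlet algebra or the structure of
Virasoro modules is assumed.

\section{The triplet vertex algebra and its singular vectors}

Fix $p\geq 2$ and let $L=\Z\alpha$ with $\langle\alpha,\alpha\rangle=2p$. We
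give $V_L$ the conformal vector
$$\omega=\frac{1}{4p}\alpha(-1)^2\one+\frac{p-1}{2p}\alpha(-2)\one .$$
Write $x_k=\alpha(-k)$ for $k\geq1$. For $s\in\Z$ put
$$v_s=e^{(s+p-1)\alpha/2p},\qquad \F_s=\C[x_1,x_2,\dots]\,v_s,\qquad
h_s=\frac{s^2-(p-1)^2}{4p}.$$
If $f$ is homogeneous of degree $\nu$, where $\deg x_k=k$, then $fv_s$ has
conformal weight $h_s+\nu$, and we call $\nu$ its {\em level}. Vectors in
$\C[x_1,x_2,\dots]e^{n\alpha}$ have {\em charge} $n$. The charge zero part of
$V_L$ is the Heisenberg vertex operator algebra $M(1)$. For
$m\in\frac1{2p}\Z$ the vertex operators between Fock modules are
\begin{equation}\label{vo}
Y(e^{m\alpha},z)\,fv_s=z^{m(s+p-1)}
\exp\Bigl(m\sum_{k\geq1}\frac{x_kz^k}{k}\Bigr)\,
f(x_k-2pm\,z^{-k})\,v_{s+2pm}.
\end{equation}
Here and below, $f(a_k)$ denotes the result of substituting $a_k$ for $x_k$
for all $k$.

A {\em singular vector} is an eigenvector of $L(0)$ killed by all $L(n)$,
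$n>0$. Each $v_s$ is singular. We write $\Sing(X)$ for the span of the
singular vectors in $X$, and $\U$ for the enveloping algebra of the span of
the $L(-n)$, $n\geq1$, graded by $\deg L(-n)=n$. We have
$Y(L(-1)u,z)=\partial_zY(u,z)=[L(-1),Y(u,z)]$. Hence, if $v$ is singular of
weight $h$, the normally ordered product formula reads
\begin{equation}\label{L2}
Y(L(-2)u,z)v=\Bigl(hz^{-2}-z^{-1}\partial_z+\sum_{n\geq1}L(-n)z^{n-2}\Bigr)
Y(u,z)v .
\end{equation}
If $u$ is singular too, the commutator formula gives
\begin{equation}\label{Ln}
L(n)Y(u,z)v=z^n\bigl(z\partial_z+(n+1)\wt u\bigr)Y(u,z)v,\qquad n\geq1 .
\end{equation}

The singular vectors $e^{\alpha}$ and $e^{-\alpha/p}$ have weight one. So the
screening operators
$$Q=\Res_zY(e^{\alpha},z),\qquad \tilde Q=\Res_zY(e^{-\alpha/p},z)|_{V_L}$$
are derivations that commute with the Virasoro algebra. The {\em triplet
vertex algebra} is
$$\trip=\ker\tilde Q\subset V_L .$$
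It is graded by charge. By \eqref{vo}, $Qe^{-\alpha/p}=x_1e^{(1-1/p)\alpha}$
is a multiple of $L(-1)e^{(1-1/p)\alpha}$. Therefore
$[Q,\tilde Q]=\Res_zY(Qe^{-\alpha/p},z)=0$, and $Q$ preserves $\trip$.
Formula \eqref{vo} also shows that $e^{n\alpha}\in\trip$ exactly when
$n\leq0$, and that $\tilde Qx_1\one=2e^{-\alpha/p}$. The weight one space of
$V_L$ is spanned by $x_1\one$ and $e^\alpha$, so
\begin{equation}\label{W1}
\trip_0=\C\one,\qquad \trip_1=0 .
\end{equation}

We first construct singular vectors, and then show that there are no others.

\begin{lemma}\label{exist}
For $r,s\geq0$, we have $Q^rv_{-s}\neq0$ if and only if $rp\leq s$.
\end{lemma}

\begin{proof}
Let $r\geq1$ and $d=s-rp$. The vector $Q^rv_{-s}\in\F_{rp-d}$ has level $rd$,
so it vanishes if $d<0$. Put $\Delta=\prod_{i<j}(z_i-z_j)$. Iterating
\eqref{vo} gives
\begin{equation}\label{Qr}
Q^rv_{-s}=\Res_{z_1,\dots,z_r}\Delta^{2p}\prod_{i=1}^r
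\Bigl(z_i^{\,p-1-s}\exp\sum_{k\geq1}\frac{x_kz_i^k}{k}\Bigr)\,v_{rp-d}.
\end{equation}
Suppose that $d\geq0$ and that this is zero. Comparing coefficients of
monomials in the $x_k$, we get $\Res\,\Delta^{2p}\phi\prod z_i^{p-1-s}=0$
whenever $\phi$ is a product of power sums, hence for every symmetric
polynomial $\phi$. But for $\phi=(z_1\cdots z_r)^d$ this residue is the
constant term of $\prod_{i<j}\bigl((z_i-z_j)^2/z_iz_j\bigr)^p$. Up to sign,
that is the mean of $|\Delta|^{2p}$ over the torus $|z_i|=1$, which is
positive.
\end{proof}

\begin{lemma}\label{descent}
Let $v=fv_s$ be a singular vector of level $\nu>0$. Then $\nu=rd$ and $s=rp-d$
for unique integers $r,d\geq1$, and
\begin{equation}\label{rect}
f\bigl(p(y_1^k+\dots+y_r^k)\bigr)=c\,(y_1\cdots y_r)^d\quad
\text{with } c\neq0 .
\end{equation}
Moreover, $v$ is a multiple of $Q^rv_{-rp-d}$.
\end{lemma}

\begin{proof}
Let $a=e^{-\alpha/2}$. From the formula for $\omega$,
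\begin{equation}\label{null}
L(-1)^2a=\bigl(\tfrac14x_1^2-\tfrac12x_2\bigr)a=pL(-2)a .
\end{equation}
Let $d$ be the degree in $y$ of $f(x_k+py^k)$, and let $g$ be the coefficient
of $y^d$. By \eqref{vo},
$$Y(a,z)v=z^{\kappa}\bigl(gv_{s-p}+O(z)\bigr),\qquad
\kappa=-\tfrac12(s+p-1)-d .$$
The vector $gv_{s-p}$ has level $\nu-d$, and it is singular by \eqref{Ln}.
Insert \eqref{null} into \eqref{L2} and compare coefficients of
$z^{\kappa-2}$. This gives $\kappa(\kappa-1)=p(h_s+\nu-\kappa)$, that is,
$(s+2d)^2=s^2+4p\nu$, or
\begin{equation}\label{quad}
p\nu=d(d+s).
\end{equation}
Since $\nu>0$, this equation has exactly one positive root, and $d$ is that
root. The conditions $\nu=rd$, $s=rp-d$ imply \eqref{quad}, so they determine
$d$ and $r$.

We now use induction on $\nu$. If $\nu=d$, then $s=p-d$ and $g$ is a nonzero
constant, so \eqref{rect} holds with $r=1$. If $\nu>d$, apply the induction
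hypothesis to $gv_{s-p}$. Since $p(\nu-d)=d(d+s-p)$, its pair of integers has
the form $(r-1,d)$, with the same $d$. Hence $\nu=rd$ and $s=rp-d$. The left
side of \eqref{rect} has degree $d$ in $y_1$, with leading coefficient
$g(p(y_2^k+\dots+y_r^k))\neq0$. It is symmetric and homogeneous of degree
$rd$, so it is a nonzero multiple of $(y_1\cdots y_r)^d$.

Finally, $v\mapsto c$ is an injective linear functional on the level $\nu$
part of $\Sing(\F_s)$. That space is therefore a line, and by Lemma
\ref{exist} it is spanned by $Q^rv_{-rp-d}$.
\end{proof}

\begin{remark}
The statements of these lemmas are classical \cite{FF,TK}, and \eqref{rect}
reflects the fact that $f$ is a Jack polynomial of rectangular shape
\cite{MiY}. The positivity argument in Lemma \ref{exist} is also a familiar
one. The differential equation coming from \eqref{null} is that of
\cite{BPZ}, and fusion with degenerate fields was used to construct singular
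vectors in \cite{BDIZ}. We use it to lower the level, so that no determinant
formula is needed.
\end{remark}

\begin{lemma}\label{form}
Let $X$ be a Virasoro module which is a direct sum of finite-dimensional
$L(0)$-eigenspaces, with weights in $h+\Z_{\geq0}$. Suppose that $X$ has a
bilinear form with $(L(n)u,v)=(u,L(-n)v)$ which is nondegenerate on
$\Sing(X)$. Then $X=\U\Sing(X)$.
\end{lemma}

\begin{proof}
The orthogonal complement of $\U\Sing(X)$ is a submodule. If it were nonzero,
a vector of lowest weight in it would be singular and orthogonal to
$\Sing(X)$. So it is zero. The weight spaces are finite-dimensional and
mutually orthogonal, and the claim follows.
\end{proof}

\begin{proposition}\label{gen}
The space $\Sing(\trip)$ has the basis $Q^je^{-n\alpha}$, where $n\geq0$ and
$0\leq j\leq 2n$. Moreover, $\trip=\U\Sing(\trip)$.
\end{proposition}

\begin{proof}
We have $e^{-n\alpha}=v_{-(2n+1)p+1}$, and $e^{n\alpha}\notin\trip$ for $n>0$.
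So the first claim follows from Lemmas \ref{exist} and \ref{descent}.

Li's theorem \cite{Li} identifies the invariant bilinear forms on a vertex
operator algebra $V$ with the functionals $(\one,\cdot)$ on $V_0/L(1)V_1$. By
\eqref{W1}, $\trip$ has an invariant form with $(\one,\one)=1$. Invariance
gives $(L(n)u,v)=(u,L(-n)v)$. For singular $u,v$ of weight $h$ it also gives
$(u,v)\one=(-1)^hu_{2h-1}v$, and applying the derivation $Q$ to $u_{2h-1}v$
yields $(Qu,v)=-(u,Qv)$. Thus
$$(Q^ie^{-n\alpha},Q^je^{-n\alpha})=(-1)^i(e^{-n\alpha},Q^{i+j}e^{-n\alpha}),$$
which is zero by charge unless $i+j=2n$.

For $n\geq1$ write $Q^{2n}e^{-n\alpha}=fe^{n\alpha}$. By \eqref{vo}, the vacuum
component of $Y(e^{-n\alpha},z)fe^{n\alpha}$ is $z^{-2pn^2}f(2pn\,z^{-k})$.
This is nonzero by \eqref{rect}, with $r=2n$, $d=p-1$ and all $y_i=z^{-1}$.
So for each $n$ the Gram matrix above is antidiagonal and invertible.
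Different $n$ give different weights $pn^2+(p-1)n$, and Lemma \ref{form}
applies.
\end{proof}

As in \cite{AM1}, the three singular vectors of weight $2p-1$ are denoted
$$F=e^{-\alpha},\qquad H=QF,\qquad E=Q^2F .$$
Since $e^{-2\alpha}$ has weight $6p-2$, we obtain
\begin{equation}\label{low}
\trip_n\subset\U\one+\U F+\U H+\U E\qquad\text{for } n<6p-2 .
\end{equation}

We end the section by introducing $2p$ modules. For $0\leq s\leq 2p-1$, let
$N_s$ be the $V_L$-module $\bigoplus_{n\in\Z}\F_{-s+2pn}$, and let
$X_s\subset N_s$ be the $\trip$-submodule generated by $v_{-s}$. Put
$T_s=\C v_{-s}+\C Qv_{-s}$. By Lemma \ref{exist}, $T_s$ is $Q$-stable, and it
has dimension one for $s<p$ and two for $s\geq p$.

\begin{lemma}\label{top}
The lowest conformal weight of $X_s$ is $h_s$.
\end{lemma}

\begin{proof}
The module $X_s$ is spanned by the vectors $u_kv_{-s}$ with $u\in\trip$
\cite[Proposition 4.5.6]{LL}. So it suffices to show, for homogeneous
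$u\in\trip$, that
$$Y(u,z)T_s\subset z^{-\wt u}N_s[[z]] .$$
This is clear for $u=\one$. It holds for $u=e^{-n\alpha}$, $n\geq1$, because
the modes of $u$ send $T_s$ into Fock modules $\F_j$ with $j\leq-s$, whose
weights are at least $h_s$. The property passes from $u$ to $Qu$, since
$Y(Qu,z)=[Q,Y(u,z)]$. It passes to $L(-1)u$ by differentiation, and to
$L(-2)u$ by \eqref{L2}. As $L(-1)$ and $L(-2)$ generate $\U$, Proposition
\ref{gen} finishes the proof.
\end{proof}

\section{Two relations and the $C_2$-cofiniteness of $\trip$}

We recall what we need from \cite{Zhu}. For $u,v$ in a vertex operator algebra
$V$, with $u$ homogeneous, let
$$u*v=\Res_z\frac{(1+z)^{\wt u}}{z}Y(u,z)v,\qquad
u\circ v=\Res_z\frac{(1+z)^{\wt u}}{z^2}Y(u,z)v .$$
The span $O(V)$ of all $u\circ v$ satisfies
\begin{equation}\label{Ok}
\Res_z(1+z)^{\wt u}z^{-k}\,Y(u,z)v\in O(V),\qquad k\geq2 .
\end{equation}
Zhu's algebra $A(V)=V/O(V)$ is associative under $*$, with unit $[\one]$ and
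central element $[\omega]$. It acts on the top component of a
$\Z_{\geq0}$-graded module by $[u]\mapsto o(u)=u_{\wt u-1}$. Every
$A(V)$-module arises in this way, and irreducible $A(V)$-modules correspond
bijectively to irreducible $\Z_{\geq0}$-graded $V$-modules. Further, if
$C_2(V)$ is the span of all $u_{-2}v$, then $V/C_2(V)$ is a commutative
algebra under $\bar u\bar v=\overline{u_{-1}v}$. One calls $V$
{\em $C_2$-cofinite} if this algebra is finite-dimensional.

Virasoro descendants are easily reduced in both quotients (cf.\ \cite{W}). For
homogeneous $v$ and $n\geq1$,
\begin{equation}\label{red}
[L(-n)v]=(-1)^n\bigl((n-1)[\omega]+\wt v\bigr)*[v],\qquad
\overline{L(-n)v}=\delta_{n,2}\,\bar\omega\bar v .
\end{equation}
The first formula follows from $v\circ\one$ for $n=1$, from $\omega*v$ for
$n=2$, and then by induction from \eqref{Ok} with $u=\omega$. Applying
\eqref{red} to monomials gives the following rule.
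\begin{itemize}
\item[(R)] If $D\in\U$ has degree at most $2m$, then $[Dv]=g([\omega])*[v]$
for a polynomial $g$ of degree at most $m$, which depends only on $D$ and
$\wt v$. The degree $2m$ part of $D$ sends $v$ to $\gamma\,\bar\omega^m\bar v$
modulo $C_2(V)$, where $\gamma$ is the coefficient of degree $m$ in $g$.
\end{itemize}
Indeed, only the monomial $L(-2)^m$ contributes to either coefficient.

\begin{lemma}\label{span}
Over the polynomials in $\omega$, both $A(\trip)$ and $\trip/C_2(\trip)$ are
spanned by the images of $\one,F,H,E$.
\end{lemma}

\begin{proof}
By \eqref{vo}, $Y(F,z)e^{-n\alpha}=z^{2pn}(e^{-(n+1)\alpha}+O(z))$. For
$n\geq1$ the vector $e^{-(n+1)\alpha}=F_{-2pn-1}e^{-n\alpha}$ therefore lies
in $C_2(\trip)$, and by \eqref{Ok} it lies in $O(\trip)$. Both subspaces are
$Q$-stable. Now use Proposition \ref{gen} and \eqref{red}.
\end{proof}

To find relations we evaluate zero modes on the vectors $v_s$, as in \cite{A}.
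Regard $s$ as a variable and put $t=s+p-1$. Let $\chi:M(1)\to\C[s]$ be the
substitution $x_k\mapsto(-1)^{k-1}t$. Then $o(u)v_s=\chi(u)v_s$ for every
integer $s$. Hence $\chi$ vanishes on $O(M(1))$ and is multiplicative for $*$.
Since $\chi$ sends $\exp(m\sum x_kz^k/k)$ to $(1+z)^{mt}$, we have
$$\chi(\omega)=h_s,\qquad
\chi(H)=b(s):=\binom{t}{2p-1}=\frac{s}{(2p-1)!}\prod_{i=1}^{p-1}(s^2-i^2).$$
Note that $b$ is odd, and that the even polynomials in $s$ are exactly the
polynomials in $h_s$. Put
$$P(\lambda)=\frac{(4p)^{2p-1}}{(2p-1)!^2}(\lambda-h_0)
\prod_{i=1}^{p-1}(\lambda-h_i)^2,\qquad
\ell(\lambda)=\prod_{i=p}^{2p-1}(\lambda-h_i),$$
so that $P(h_s)=b(s)^2$.

\begin{proposition}\label{rel}
The following hold in $A(\trip)$ and in $\trip/C_2(\trip)$.
\begin{itemize}
\item[(i)] $[H]^2=P([\omega])$, and $\bar H^2$ is a nonzero constant times
$\bar\omega^{2p-1}$.
\item[(ii)] $\ell([\omega])*[Z]=0$ and $\bar\omega^p\bar Z=0$ for $Z=F,H,E$.
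\end{itemize}
\end{proposition}

\begin{proof}
(i) By \eqref{low} and charge, $H*H=D_0\one+D_1H$ with $\deg D_0\leq4p-2$ and
$\deg D_1\leq2p-1$. Let $g_0,g_1$ be the polynomials given by (R). They are
the same for $\trip$ and for $M(1)$. Applying $\chi$ gives
$b(s)^2=g_0(h_s)+g_1(h_s)b(s)$. By parity $g_1=0$ and $g_0=P$, which proves
the first claim. For the second, take the component of weight $4p-2$ and use
(R). The term $D_1H$ contributes nothing, by \eqref{red}, because $2p-1$ is
odd.

(ii) Likewise $F\circ H=DF$ with $\deg D\leq2p$. Let $g$ be the polynomial
given by (R), so that $\deg g\leq p$ and $g([\omega])*[F]=0$. Applying $Q$
gives $H\circ H+F\circ E=DH$. Since $H\circ H\in O(M(1))$,
\begin{equation}\label{FE}
\chi(F\circ E)=g(h_s)\,b(s).
\end{equation}
Let $p\leq i\leq2p-1$. By Lemma \ref{top}, $v_{-i}$ lies in the top component
of a $\trip$-module, so it is killed by $o(F\circ E)$. As $b(-i)\neq0$, we get
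$g(h_i)=0$. Therefore $g=\gamma\ell$ for a constant $\gamma$.

To see that $\gamma\neq0$, write $E=fe^{\alpha}$ and
$f(x_k+2py^k)=\sum_{j=0}^{2p-2}f_jy^j$. Each $f_j$ is homogeneous of degree
$2p-2-j$. The constant $f_{2p-2}$ is nonzero by \eqref{rect}, with $r=2$ and
$y_1=y_2=y$. From \eqref{vo},
\begin{equation}\label{sum}
\chi(F\circ E)=\sum_{j=0}^{2p-2}\chi(f_j)\Res_z
\frac{(1+z)^{2p-1-t}}{z^{2p+2+j}}
=\sum_{j=0}^{2p-2}\chi(f_j)\binom{2p-1-t}{2p+1+j}.
\end{equation}
Every binomial coefficient here has a simple zero at $t=0$, and $\chi(f_j)$
vanishes at $t=0$ for $j<2p-2$. So the last term has a simple zero at $t=0$,
while all the others vanish to second order. The sum is therefore nonzero, and
$\gamma\neq0$ by \eqref{FE}.

Thus $\ell([\omega])*[F]=0$. By (R), the component of weight $4p-1$ in
$F\circ H=DF$ gives $0=\overline{F_{-2}H}=\gamma\,\bar\omega^p\bar F$. The
relations for $H$ and $E$ follow by applying $Q$, which acts on both algebras
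as a derivation killing $\omega$.
\end{proof}

\begin{theorem}\label{c2}
The vertex operator algebra $\trip$ is $C_2$-cofinite, and
$\dim\trip/C_2(\trip)\leq6p-1$.
\end{theorem}

\begin{proof}
By Proposition \ref{rel}, $\bar\omega^p$ kills $\bar F,\bar H,\bar E$, and
$\bar\omega^{3p-1}$ is a multiple of $\bar\omega^p\bar H^2=0$. Lemma
\ref{span} then bounds the dimension by $3p+(3p-1)$.
\end{proof}

\begin{example}
For $p=2$ we have $f=x_1^2-2x_2$ up to a scalar, and \eqref{sum} becomes
$$(t^2+2t)\binom{3-t}{5}+8t\binom{3-t}{6}+8\binom{3-t}{7}
=\frac{(t+2)(4-t)}{7}\binom{3-t}{5}.$$
This is a multiple of $s(s^2-1)(s^2-4)(s^2-9)$, in agreement with \eqref{FE}
and $\ell(\lambda)=(\lambda-\frac38)(\lambda-1)$.
\end{example}

\begin{remark}
The relations themselves are known. Part (i) of Proposition \ref{rel} is due
to Adamovi\'c \cite{A}. The first relation in (ii) is \cite[Theorem 5.1]{AM1},
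where it depends on a hypergeometric recursion. The second is obtained in
\cite{AM2} by evaluating $E\circ F$ through a constant term identity. The
proof of Lemma \ref{span} extends an argument given in \cite{AM1} for
$e^{-2\alpha}$.
\end{remark}

\section{Zhu's algebra and the irreducible $\trip$-modules}

By Proposition \ref{rel},
$\ell([\omega])P([\omega])=\ell([\omega])*[H]^2=0$. The roots of $\ell P$ are
the distinct numbers $h_0,\dots,h_{2p-1}$. Since $[\omega]$ is central, its
generalized eigenspaces give a decomposition into ideals
$$A(\trip)=A_0\oplus A_1\oplus\dots\oplus A_{2p-1},$$
where $A_s$ belongs to $h_s$. By Lemma \ref{top}, every $A_s$ is nonzero.

\begin{proposition}\label{blocks}
We have $A_0\cong\C$. For $0<s<p$, the algebra $A_s$ is a quotient of
$\C[\lambda]/((\lambda-h_s)^2)$, with $\lambda\mapsto[\omega]$. For
$s\geq p$, we have $A_s\cong M_2(\C)$.
\end{proposition}

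\begin{proof}
If $s<p$, then $\ell([\omega])$ is invertible in $A_s$, so $[F],[H],[E]$
vanish there. By Lemma \ref{span}, $A_s$ is generated by $[\omega]$. The first
two claims follow from the multiplicities of the roots of $\ell P$.

If $s\geq p$, then $h_s$ is a simple root, so $[\omega]=h_s$ in $A_s$ and
$\dim A_s\leq4$. Since $Y(F,z)F=O(z^{2p})$, we have $F*F=0$. Applying $Q^2$,
we find that in $A_s$
$$[F]^2=0,\qquad [E]*[F]+[F]*[E]=-2[H]^2=-2P(h_s)\neq0 .$$
These relations have no scalar solution. So $A_s$ has a simple module of
dimension at least two, and Burnside's theorem gives $A_s\cong M_2(\C)$.
\end{proof}

\begin{theorem}\label{irr}
The irreducible $\trip$-modules are, up to isomorphism and without repetition,
$X_0,X_1,\dots,X_{2p-1}$. The top component of $X_s$ is $T_s$, of conformal
weight $h_s$.
\end{theorem}

\begin{proof}
Each $A_s$ has exactly one simple module. By Zhu's correspondence there are
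exactly $2p$ irreducible $\Z_{\geq0}$-graded modules, one for each lowest
weight $h_s$. It remains to show that $X_s$ is irreducible with top $T_s$.

Let $M$ be a nonzero $\trip$-submodule of $N_s$. Its top component $M(0)$
consists of singular vectors. By Proposition \ref{blocks} it has weight $h_i$
for some $0\leq i\leq2p-1$, and $\dim M(0)\geq2$ if $i\geq p$. By Lemma
\ref{descent}, the singular vectors of $N_s$ of such weights lie in $T_s$ or
in $\C v_{2p-s}$. Comparing dimensions leaves two possibilities:
\begin{equation}\label{alt}
M(0)=T_s,\qquad\text{or}\qquad s>p\ \text{ and }\ M(0)=\C v_{2p-s}.
\end{equation}
In the second case $M$ has lowest weight $h_{2p-s}<h_s$. By Lemma \ref{top},
every nonzero submodule of $X_s$ thus has top $T_s$, and so contains the
generator $v_{-s}$.
\end{proof}

\begin{proposition}\label{nonsplit}
The submodule $\trip$ is not a direct summand of the $\trip$-module $V_L$.
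Hence $\trip$ is not rational.
\end{proposition}

\begin{proof}
By \eqref{W1}, a module map $V_L\to\trip$ kills $x_1\one$. It therefore kills
$L(1)x_1\one=-2(p-1)\one$, and cannot be a projection.
\end{proof}

This completes the proof of Theorem A.

\section{Logarithmic modules and the structure of $A(\trip)$}

Theorem B follows from Proposition \ref{blocks} and the next result. The first
step of the proof, which moves $Q$ from one factor to the other, is taken from
\cite[Lemma 3.1]{AM2}.

\begin{theorem}\label{log}
For $0<i<p$ we have $A_i\cong\C[\lambda]/((\lambda-h_i)^2)$. Consequently
$\trip$ has a $\Z_{\geq0}$-graded module with two-dimensional top component,
on which $L(0)$ is a Jordan block with eigenvalue $h_i$.
\end{theorem}

\begin{proof}
It suffices to show that $P$ divides every polynomial $g$ with
$g([\omega])=0$ in $A(\trip)$. Form $w=g(\omega)$ using the product $*$. Then
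$\chi(w)=g(h_s)$, and $w$ is a sum of vectors $u\circ v$, where
$u,v\in\trip$ have opposite charges. By Proposition \ref{gen}, every vector of
positive charge in $\trip$ lies in $Q\trip$. Repeated use of
$Qu\circ v+u\circ Qv=Q(u\circ v)$ thus brings both charges to zero modulo
$Q\trip$. Hence
$$w\in O(M(1))+\sum_{n\geq1}\U\,Q^ne^{-n\alpha}.$$
By \eqref{Qr},
$\chi(Q^ne^{-n\alpha})=\Res\,\Delta^{2p}\prod_{j=1}^nz_j^{-2pn}(1+z_j)^t$.
Since $\Delta^{2p}$ has degree $2p(n-1)$ in each variable, this is a linear
combination of products of $n$ factors $\binom tk$ with $k\geq2p-1$. It is
therefore divisible by $b(s)^n$. By (R),
$$g(h_s)=g_1(h_s)\,b(s)+b(s)^2q(s)$$
for some polynomials $g_1$ and $q$. Taking even parts in $s$ shows that $P$
divides $g$.
\end{proof}

\section{Appendix: the Virasoro structure of the irreducible modules}

In \cite{AM1} the irreducible modules are described as certain Virasoro
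submodules $\Lambda(i)$ and $\Pi(i)$, $1\leq i\leq p$, of lattice modules. The
following proposition recovers that description, with $\Lambda(i)=X_{p-i}$ and
$\Pi(i)=X_{2p-i}$. It is not used above.

\begin{proposition}
Let $0\leq s\leq2p-1$ and $\varepsilon=\lfloor s/p\rfloor$. As a Virasoro
module, $X_s$ is generated by the singular vectors $Q^jv_{-s-2pn}$ with
$n\geq0$ and $0\leq j\leq2n+\varepsilon$. If $s=0$ or $s=p$, then $X_s=N_s$.
\end{proposition}

\begin{proof}
The derivations $\alpha(0)$ and $Q$ preserve $\trip$ and $T_s$, hence $X_s$.
The leading coefficient of $Y(e^{-n\alpha},z)v_{-s}$ is $v_{-s-2pn}$, so $X_s$
contains the listed vectors.

The contragredient of $X_s$ is irreducible of lowest weight $h_s$. By Theorem
\ref{irr} and Schur's lemma, the invariant bilinear forms on $X_s$ are the
multiples of one nondegenerate form. For $D=\alpha(0)$ or $D=Q$, the form
$(Du,v)+(u,Dv)$ is again invariant, because $D$ is a derivation commuting with
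the Virasoro algebra. So it equals $c_D(u,v)$ for a constant $c_D$. The case
$D=\alpha(0)$ shows that $X_s\cap\F_i$ and $X_s\cap\F_j$ are orthogonal unless
$i+j$ has one fixed value. Nondegeneracy on $T_s$ shows that this value is
$2p\varepsilon-2s$. Since $Q$ shifts the index by $2p$, it follows that
$c_Q=0$.

Let $u=v_{-s-2pn}$ and $m=2n+\varepsilon$. The spaces $X_s\cap\F_{-s-2pn}$ and
$X_s\cap\F_{-s+2p(n+\varepsilon)}$ are dual to each other. The lowest weight
space of the first is $\C u$. So that of the second is $\C Q^mu$, and
$(u,Q^mu)\neq0$. In particular, if a vector $v_{-s+2pk}$ with $k\geq1$ lies in
$X_s$, it is a multiple of a listed vector. By Lemmas \ref{exist} and
\ref{descent}, the listed vectors thus form a basis of $\Sing(X_s)$. For each
$n$ their Gram matrix is antidiagonal and invertible, and Lemma \ref{form}
proves the first claim.

Since $L(1)x_1\one=-2(p-1)\one$, passing to the contragredient replaces an
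eigenvalue $t$ of $\alpha(0)$ by $2p-2-t$, and so replaces $\F_j$ by
$\F_{-j}$. For $s=0$ and $s=p$, the lattice module $N_s$ is therefore
self-dual. The contragredient of $N_s/X_s$ is then a submodule of $N_s$. It
has no vector of weight $h_s$, because $T_s$ is the whole of that weight space
in $N_s$. By \eqref{alt} it is zero.
\end{proof}

\end{document}
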